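\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Measure-independent comparison of photon annihilation-then-creation and creation-then-annihilation operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when the annihilation-then-creation operation (AC) yields a more nonclassical field than the creation-then-annihilation operation (CA), whatever measure is used. For a thermal input this holds at every temperature and for every number $k$ of repetitions: linear optics with feed-forward turns the AC output into the CA output with arbitrarily small error, and the reverse is impossible. For a coherent input $|\alpha\rangle$, an exact conversion in finitely many steps exists if and only if $k=1$. When $k\geq2$ and $|\alpha|^2\leq(4k-5)/36$, even approximate conversion fails in both directions, although the Mandel Q factor always favors AC. We also find the exact nonclassical depth of thermal light after any sequence of photon additions, subtractions and losses, and a sharp large-$k$ transition at mean photon number $1/(e-1)$.
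\end{abstract}

\section{INTRODUCTION}

Adding and removing single photons is a standard way to make nonclassical light from a classical source \cite{Kim}, and experiment shows that the order of the two steps matters \cite{Parigi}. Lee, Park, Ji, Ooi and Lee \cite{Source} compared the operations $\hat a^\dagger\hat a$ (AC) and $\hat a\hat a^\dagger$ (CA), applied $k$ times to thermal and coherent states. From plots of the Mandel Q factor for $k=1$ and $20$ and of the Wigner function for $k=1$, they concluded that AC generally gives the stronger nonclassicality. Related studies treat the nonclassical depth \cite{Yang}, multiphoton operations \cite{Chatterjee} and higher-order witnesses \cite{Yuan}. Each examines particular indicators, which leaves open whether the ranking belongs to the states or to the indicators.

Here we address this question by asking whether one output can be converted into the other by operations that create no nonclassicality \cite{Yadin}. We prove that the ranking of Ref.~\cite{Source} holds for all measures and all $k$ for a thermal input, and for all measures at $k=1$ for a coherent input. For any given coherent input, however, it depends on the measure once $k$ is large enough. We also determine the thresholds of Wigner negativity and sub-Poissonian statistics for a thermal input and every $k$.

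Section~\ref{sec2} gives the nonclassical depth after an arbitrary sequence of creation and annihilation operations. Section~\ref{sec3} compares AC with CA, first for thermal and then for coherent light. The conversion schemes are constructed in Sec.~\ref{sec4}, and Sec.~\ref{sec5} discusses the scope of the results.

\section{SEQUENCES OF CREATION AND ANNIHILATION OPERATIONS}\label{sec2}

A state is classical if it is a mixture of coherent states. A state diagonal in photon number, with probabilities $p_n$ and Glauber--Sudarshan function $P$, is fixed by
\begin{equation}
M(y)=\sum_n p_n(1-y)^n=\int d^2\beta\,P(\beta)e^{-y|\beta|^2}.
\end{equation}
This generating function was applied to photon addition and subtraction in Ref.~\cite{Barnett}. Up to normalization, $\hat a$ replaces $M$ by $-M'$, and $\hat a^\dagger$ replaces it by $-(1-y)[(1-y)M]'$. A loss with transmissivity $\eta>0$ replaces it by $M(\eta y)$.

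Let us start from a thermal state, $M=1/(1+\overline ny)$ with $\overline n>0$, and apply $d$ operators $\hat a$ or $\hat a^\dagger$ in any order, with any losses in between. The result always has the form
\begin{equation}
M(y)=\frac{\prod_{j=1}^d(1-b_jy)}{(1+\nu y)^{d+1}},\qquad 0\leq b_j\leq1,\quad \nu>0.
\label{form}
\end{equation}
A loss preserves this form, since it multiplies $\nu$ and every $b_j$ by $\eta$. For the other two operations, put $v=1/(1+\nu y)$ and $c=1/(1+\nu)$. Equation~(\ref{form}) says that $M\propto vB(v)$, where $B$ is a polynomial of degree $d$ whose zeros $b_j/(\nu+b_j)$ lie in $[0,c]$. Using $-d/dy=\nu v^2d/dv$ and $1-y\propto(v-c)/v$, we find
\begin{equation}
\hat a:\ B\to v\,[vB]',\qquad \hat a^\dagger:\ B\to(v-c)\,[(v-c)B]'.
\label{rules}
\end{equation}
By Rolle's theorem both maps keep all zeros in $[0,c]$, so Eq.~(\ref{form}) follows by induction.

Let $R_\tau$ be the convolution of $P$ with $e^{-|\beta|^2/\tau}/\pi\tau$. The nonclassical depth $\tau_m$ is the least $\tau\geq0$ for which $R_\tau\geq0$ \cite{Lee91}, and $R_{1/2}$ is the Wigner function. For the states (\ref{form}), $P$ is a polynomial times a Gaussian. A Gaussian integration gives, for all $\xi\geq0$,
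\begin{equation}
\int d^2\beta\,R_\tau(\beta)e^{-\xi|\beta|^2}
=\frac{1}{1+\tau\xi}M\Big(\frac{\xi}{1+\tau\xi}\Big)
=\frac{\prod_j[1+(\tau-b_j)\xi]}{[1+(\tau+\nu)\xi]^{d+1}}.
\label{laplace}
\end{equation}
If $\tau<b_j$ for some $j$, this vanishes at $\xi=1/(b_j-\tau)>0$, and $R_\tau$ must be negative somewhere. If $\tau\geq b_j$ for all $j$, each factor $[1+(\tau-b_j)\xi]/[1+(\tau+\nu)\xi]$ is the Laplace transform of a mixture of a point mass at zero and an exponential distribution. As a function of $|\beta|^2$, $R_\tau$ is then a convolution of positive measures and is nonnegative everywhere. We conclude that
\begin{equation}
\tau_m=\max_jb_j,\qquad (\Delta\hat n)^2-\langle\hat n\rangle=(d+1)\nu^2-\sum_jb_j^2,
\label{depth}
\end{equation}
where the second expression is $(\ln M)''$ at $y=0$. In particular, the Wigner function takes negative values if and only if $\max_jb_j>1/2$.

\section{COMPARISON OF THE AC AND CA OPERATIONS}\label{sec3}

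We compare states by means of linear optics with feed-forward. In one \emph{round}, the field meets the vacuum on a beam splitter of amplitude transmissivity $t$. The reflected beam undergoes an arbitrary destructive measurement, and the transmitted beam is phase shifted and displaced. A \emph{protocol} consists of finitely many rounds, whose settings may depend on earlier outcomes and on random numbers. No outcome is rejected.

For one input and one output mode, these are the deterministic free operations of Ref.~\cite{Yadin}. Classical ancillas and larger interferometers add nothing: once the ancillas are resolved into coherent states, the input occupies one collective mode and all other modes are in known coherent states.

We write $\rho\succeq\sigma$ if protocols can bring $\rho$ arbitrarily close to $\sigma$ in trace norm. By a \emph{measure} we mean a function of the state that no protocol increases and that is lower semicontinuous in trace norm. An example is the nonclassical distance $\delta(\rho)$, the infimum of $\frac12\|\rho-\sigma\|_1$ over classical $\sigma$ \cite{Hillery}.

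The relation $\rho\succeq\sigma$ holds if and only if every measure is at least as large on $\rho$ as on $\sigma$. One direction is immediate. For the other, the function $\omega\mapsto1-\inf_\Lambda\frac12\|\Lambda(\omega)-\sigma\|_1$, with $\Lambda$ running over protocols, is a continuous measure that equals $1$ exactly when $\omega\succeq\sigma$. If a separating measure that vanishes precisely on classical states is wanted, one subtracts the constant classical value and adds a small multiple of $\delta$.

\subsection{Initial thermal state}

With $q=\overline n/(1+\overline n)$, the states after $k\geq1$ operations are
\begin{equation}
\rho^k_{AC}\propto\sum_nn^{2k}q^n|n\rangle\langle n|,\qquad
\rho^k_{CA}\propto\sum_n(n+1)^{2k}q^n|n\rangle\langle n|.
\end{equation}
The second distribution is the first shifted down by one photon. Our first result is that, for all $k$ and $\overline n$,
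\begin{equation}
\rho^k_{AC}\succeq\rho^k_{CA},\qquad \rho^k_{CA}\not\succeq\rho^k_{AC}.
\label{thermal}
\end{equation}
The first relation follows from the error bound (\ref{error}) of Sec.~\ref{sec4}, where protocols performing the shift are given.

For the second, suppose that $\Lambda_l(\rho^k_{CA})\to\rho^k_{AC}$. We have $\rho^k_{CA}\geq p_0|0\rangle\langle0|$ with $p_0>0$, while $\rho^k_{AC}$ contains no vacuum. The vacuum probability $M(1)$ of the classical states $\Lambda_l(|0\rangle\langle0|)$ therefore tends to zero. For a classical state, the Cauchy--Schwarz inequality gives
\[
\mathrm{Prob}(n\leq N)\leq2^NM(1/2)\leq2^N\sqrt{M(1)}.
\]
The limit state would thus have $\mathrm{Prob}(n\leq N)\leq1-p_0$ for every $N$, which is impossible.

The depth and the Mandel factor $Q=(\Delta\hat n)^2/\langle\hat n\rangle-1$ need not be monotone under protocols, so we treat them separately. For them a more general rule holds: \emph{in any sequence of additions, subtractions and losses acting on thermal light, replacing one CA by AC never lowers the depth and never raises $(\Delta\hat n)^2-\langle\hat n\rangle$.}

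To prove it we use V.~A.~Markov's theorem \cite{Rivlin}: if the zeros of two real-rooted polynomials of equal degree interlace, those of their derivatives interlace in the same order. Moving zeros one at a time, it follows that raising the zeros of a polynomial lowers none of the ordered zeros of its derivative. According to Eq.~(\ref{rules}), AC and CA take $B$ to
\begin{equation}
(v-c)\big[v(v-c)[vB]'\big]'\quad\text{and}\quad v\big[v(v-c)[(v-c)B]'\big]',
\label{swap}
\end{equation}
respectively. The zeros of $vB$ and $(v-c)B$ interlace, because those of $B$ lie in $[0,c]$. Differentiation and multiplication by the common factor $v(v-c)$ preserve this property. The zeros $U_j$ and $V_j$ of the two outer derivatives in Eq.~(\ref{swap}) therefore satisfy
\[
0\leq U_1\leq V_1\leq U_2\leq\dots\leq U_{d+1}\leq V_{d+1}\leq c.
\]
Hence the AC zeros $(U_1,\dots,U_{d+1},c)$ dominate the CA zeros $(0,V_1,\dots,V_{d+1})$ term by term. All later operations preserve this domination, and Eq.~(\ref{depth}) gives the rule.

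We now evaluate Eq.~(\ref{depth}) for repeated operations. The Eulerian polynomial \cite{Petersen} is
\begin{equation}
A_{2k}(x)=(1-x)^{2k+1}\sum_{n\geq0}(n+1)^{2k}x^n=\prod_{j=1}^{2k-1}(1+x/r_j),
\label{euler}
\end{equation}
with $0<r_1\leq r_2\leq\cdots$. Setting $x=q(1-y)$ shows that both states have $\nu=\overline n$ and $b_j=q/(q+r_j)$ for $j<2k$. The remaining coefficient $b_{2k}$ is $1$ for AC and $0$ for CA. Thus
\begin{equation}
\tau_m(\rho^k_{AC})=1,\qquad \tau_m(\rho^k_{CA})=\frac{q}{q+r_1}.
\label{depthk}
\end{equation}
The first value also follows from the absence of vacuum \cite{Lee95}. The second shows that $\rho^k_{CA}$ has a negative Wigner function somewhere if and only if $q>r_1$.

For $k=1$ we have $r_1=1$, so the positivity seen in Ref.~\cite{Source} holds at all temperatures. It is lost already at $k=2$, where $A_4=(1+x)(1+10x+x^2)$ gives negativity exactly for $\overline n>(\sqrt6-2)/4\approx0.112$. In general, the coefficients of $x$ and $x^2$ in Eq.~(\ref{euler}) are $E_1=4^k-2k-1$ and $E_2\leq9^k$. Since $\sum r_j^{-1}=E_1$ and $\sum r_j^{-2}=E_1^2-2E_2$, we have $E_1-2E_2/E_1\leq1/r_1\leq E_1$. The threshold in $\overline n$ is therefore asymptotic to $4^{-k}$.

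Equation~(\ref{depth}) also shows that $Q<0$ if and only if
\begin{equation}
\sum_j\Big(\frac{1-q}{q+r_j}\Big)^2>2k+1,
\label{subP}
\end{equation}
where an extra term with $r_0=0$ is included for AC. The left side decreases strictly to zero as $q\to1$. For CA with $k=1$ it never exceeds $1$. In all other cases the inequality holds at small $q$, by the extra term for AC and by $\sum r_j^{-2}\geq E_1^2/(2k-1)>2k+1$ for CA. Each of these states is thus sub-Poissonian below a single threshold in $\overline n$.

To find the large-$k$ limit, let $\theta=-\ln q=\hbar\omega/k_BT$. Poisson summation gives
\begin{equation}
\sum_{n\geq1}n^Ke^{-\theta n}=K!\sum_{m=-\infty}^{\infty}(\theta+2\pi im)^{-K-1}.
\label{poisson}
\end{equation}
At fixed $\theta$, the terms $m\neq0$ are exponentially small in $K$ relative to the term $m=0$. Taking $K=2k$, $2k+1$ and $2k+2$, we find that $\rho^k_{AC}$ has mean $\mu+o(1)$ and variance $\mu/\theta+o(1)$, with $\mu=(2k+1)/\theta$. Hence $Q\to1/\theta-1$ for both states, and both thresholds converge to $\theta=1$, that is, to
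\begin{equation}
\overline n_c=\frac1{e-1}\approx0.582.
\end{equation}
This identifies the value $0.57$ read from the $k=20$ curves in Ref.~\cite{Source}.

The same point marks a transition in the distance from all classical states. For both states,
\begin{equation}
\lim_{k\to\infty}\delta=
\begin{cases}
\mathrm{erf}\big(x_0\sqrt{\theta/2}\big)-\mathrm{erf}\big(x_0/\sqrt2\big)>0,&\overline n<\overline n_c,\\
0,&\overline n\geq\overline n_c,
\end{cases}
\label{transition}
\end{equation}
where $x_0^2=\ln\theta/(\theta-1)$.

To see this, put $n=\mu+x\sqrt\mu$. Equation~(\ref{poisson}) and Stirling's formula give $\sqrt\mu\,p_n\to\sqrt{\theta/2\pi}\,e^{-\theta x^2/2}$ uniformly for bounded $x$. As the limit is normalized, the convergence also holds in total variation. For $\theta\leq1$, the negative binomial distribution of mean $\mu$ and variance $\mu/\theta$ (Poissonian if $\theta=1$) has the same limit and describes a classical state. Hence $\delta\to0$.

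For $\theta>1$, the phase-averaged coherent state of mean $\mu$ gives a Gaussian limit of unit variance. The two Gaussians cross at $x=\pm x_0$, which yields Eq.~(\ref{transition}) as an upper bound. For the lower bound, consider the event $|x|\leq x_0$, or $n_1\leq n\leq n_2$. Its probability in our states tends to $\mathrm{erf}(x_0\sqrt{\theta/2})$. Differentiation shows that its Poissonian probability is largest when the mean equals the geometric mean of $n_1,\dots,n_2$, which lies in the interval. By the central limit theorem, no classical state can give it more than $\mathrm{erf}(x_0/\sqrt2)+o(1)$. This proves Eq.~(\ref{transition}).

\subsection{Initial coherent state}

We take $\alpha>0$ without loss of generality and put $\lambda=\alpha^2$. The two outputs are $|\alpha\rangle^k_{AC}\propto\hat n^k|\alpha\rangle$ and $|\alpha\rangle^k_{CA}\propto(\hat n+1)^k|\alpha\rangle\propto\hat a|\alpha\rangle^k_{AC}$.

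We first prove that the Q factor favors AC for all $k$ and $\alpha$. With $z=1-y$, the generating function of the AC state is proportional to $(z\,d/dz)^{2k}e^{\lambda z}$, and that of the CA state to its derivative. By Rolle's theorem, applied as in Ref.~\cite{Harper}, both have only real nonpositive zeros in $z$. Both therefore have the form $M=e^{-\lambda y}\prod_{j=1}^{2k}(1-b_jy)$ with $0<b_j\leq1$. Let $S_1=\lambda+\sum b_j$, $S_2=\sum b_j^2$ and $S_3=\sum b_j^3$. The moments $F_m=\langle\hat a^{\dagger m}\hat a^m\rangle$ are
\[
F_1=S_1,\qquad F_2=S_1^2-S_2,\qquad F_3=S_1^3-3S_1S_2+2S_3,
\]
so $Q=-S_2/S_1<0$ for either state. In terms of the AC moments, $Q_{AC}=F_2/F_1-F_1$ and $Q_{CA}=F_3/F_2-F_2/F_1$. Hence
\begin{equation}
Q_{CA}-Q_{AC}=\frac{2(S_1S_3-S_2^2)}{F_1F_2}>0,
\label{Qorder}
\end{equation}
by the Cauchy--Schwarz inequality and $\lambda>0$.

This ranking does not always extend to all measures. We shall establish three statements.
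\begin{enumerate}
\item[(i)] A protocol converts $|\alpha\rangle^k_{AC}$ exactly into $|\alpha\rangle^k_{CA}$ if and only if $k=1$.
\item[(ii)] $|\alpha\rangle^k_{CA}\not\succeq|\alpha\rangle^k_{AC}$ for all $k$ and $\alpha$.
\item[(iii)] $|\alpha\rangle^k_{AC}\not\succeq|\alpha\rangle^k_{CA}$ if $k\geq2$ and $\lambda\leq(4k-5)/36$.
\end{enumerate}

Let $|\psi\rangle$ and $|\phi\rangle$ be the AC and CA states displaced by $-\alpha$. With $\Delta f(n)=f(n+1)-f(n)$, we have
\begin{equation}
(\hat a-\alpha)^jf(\hat n)|\alpha\rangle=\alpha^j(\Delta^jf)(\hat n)|\alpha\rangle.
\label{difference}
\end{equation}
Both states thus lie in the span $\mathcal H_k$ of $|0\rangle,\dots,|k\rangle$ and have a nonzero $|k\rangle$ component. Any such state is proportional to $g(\hat a)|k\rangle$ for a polynomial $g(z)=1+g_1z+\dots+g_kz^k$. For $0\leq i,j\leq k$, its moment ratios are
\begin{equation}
x_{ij}\equiv\frac{\langle\hat a^{\dagger\,k-i}\hat a^{k-j}\rangle}{\langle\hat a^{\dagger k}\hat a^k\rangle}
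=\sum_{m=0}^{\min(i,j)}\frac{g^*_{i-m}g_{j-m}}{m!}.
\label{ratios}
\end{equation}
This is the coefficient of $y^iz^j$ in $g^*(y)g(z)e^{yz}$, where $g^*$ has the conjugate coefficients.

We now use $\Delta^kn^k=k!$, $\Delta^{k-1}n^k=k!\,(n+\frac{k-1}2)$ and, for $k\geq2$, $\Delta^{k-2}n^k=\frac{k!}2[(n+\frac{k-2}2)^2+\frac{k-2}{12}]$. Poissonian averages in Eq.~(\ref{difference}) then give, for $|\psi\rangle$,
\begin{equation}
x_{01}=g_1=\frac u\alpha,\qquad x_{11}=\frac{u^2+\lambda}\lambda,\qquad x_{02}=g_2=\frac{u(u-1)+w}{2\lambda},
\label{values}
\end{equation}
where $u=\lambda+(k-1)/2$ and $w=\lambda+(k+1)/12$. For $|\phi\rangle$ one replaces $u$ by $u+1$ and keeps $w$. For $k\geq2$ the state $|\phi\rangle$ therefore satisfies
\begin{equation}
g_2>0,\qquad g_1^2-2g_2=\frac{u+1-w}{\lambda}=\frac{5(k+1)}{12\lambda}>0.
\label{gap}
\end{equation}

In any protocol we may postpone all displacements to the end, because a displacement of a reflected beam can be absorbed into its measurement. We may also refine every measurement to rank-one outcomes. The conditional states are then pure and lie in $\mathcal H_k$ until the final displacement $\hat D(\beta)$. For $\beta\neq0$, no state of $\hat D(\beta)\mathcal H_k$ lies in $\mathcal H_k$, since $\hat a-\beta$ is nilpotent on the first space and $\hat a$ on the second.

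We begin with (i). The protocol for $k=1$ is given in Sec.~\ref{sec4}. Suppose that an exact protocol exists for some $k\geq2$. Its final displacement must vanish. Rounds with $t=1$ only shift the phase, and $|g_1|$ differs for $|\psi\rangle$ and $|\phi\rangle$. There is thus a last round in which $t<1$ has nonzero probability, and there $t\neq0$ because the target is not the vacuum.

It follows that some pure state $|\chi\rangle\in\mathcal H_k$, attenuated with $0<t<1$, becomes a mixture of phase-shifted copies of $|\phi\rangle$. Attenuation multiplies $x_{ij}$ by $t^{-i-j}$. Let $g$ be the polynomial of $|\phi\rangle$, let $\gamma(z)$ be that of $|\chi\rangle$ evaluated at $z/t$, and put $h=t^{-2}-1>0$. Equation~(\ref{ratios}) gives, up to degree $k$ in each variable,
\begin{equation}
\gamma^*(y)\gamma(z)e^{hyz}=\mathbb E\big[g^*(e^{i\varphi}y)\,g(e^{-i\varphi}z)\big],
\end{equation}
where $\mathbb E$ averages over the phase $\varphi$. The coefficient of $z$ is $\gamma_1=g_1\mathbb Ee^{-i\varphi}$. Those of $yz$, $yz^2$ and $y^2z^2$ then read
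\begin{equation}
|\gamma_1|^2+h=g_1^2,\qquad
\gamma_1^*\gamma_2+h\gamma_1=g_2\gamma_1,\qquad
|\gamma_2|^2+h|\gamma_1|^2+\tfrac12h^2=g_2^2.
\end{equation}
If $\gamma_1\neq0$, the second equation gives $|\gamma_2|=|g_2-h|$, and the other two give $h=2(2g_2-g_1^2)$. This is negative by Eq.~(\ref{gap}). If $\gamma_1=0$, they give $g_2^2\geq g_1^4/2$, which also contradicts Eq.~(\ref{gap}). This proves (i).

For (ii) and (iii) we must allow a small error and arbitrarily many rounds. Suppose that the outputs of a sequence of protocols acting on $|\psi\rangle$ converge to $|\phi\rangle$. We may assume that every $t$ is positive, since replacing $t=0$ by a small value changes a given protocol arbitrarily little on $\mathcal H_k$.

Along each branch of outcomes, let $1/s$ be the product of the factors $te^{i\varphi}$ applied so far, where $e^{i\varphi\hat n}$ is the phase shift of a round. Let $|\chi\rangle$ be the current normalized state, and define
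\begin{equation}
X_{ij}=s^{*i}s^j\langle\chi|\hat a^{\dagger i}\hat a^j|\chi\rangle.
\end{equation}
The powers of $s$ cancel the mean effect of a round on the normally ordered moments. Thus, given the past and the choice of $t$, each round leaves the mean of $X_{ij}$ unchanged. Moreover, $|s|$ starts at $1$ and never decreases, and $0\leq X_{jj}\leq k!\,|s|^{2j}$.

If $|\langle\phi|\hat D(\beta)|\chi\rangle|\to1$ with $|\chi\rangle\in\mathcal H_k$, then $\beta$ stays bounded, because the overlap vanishes uniformly as $|\beta|\to\infty$. By compactness, $\beta\to0$ and $|\chi\rangle\to|\phi\rangle$ up to a phase. There are therefore numbers $\epsilon\to0$ along the sequence such that, with probability at least $1-\epsilon$, the final $|\chi\rangle$ is within $\epsilon$ of $|\phi\rangle$. We call these branches good and the others bad.

Bad branches are rare, but they may have large $|s|$, so their contribution must be bounded. On good branches $X_{kk}$ is at least a fixed positive multiple of $|s|^{2k}$, while $\mathbb EX_{kk}\leq k!$. For $L\geq1$ the final $s$ thus obeys $\mathrm{Prob}(|s|>L)\leq\epsilon+CL^{-2k}$, with $C$ independent of the protocol.

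The event $|s|>L$ is decided when $t$ is chosen for the first round that takes $|s|$ above $L$. Just before that round $X_{jj}\leq k!L^{2j}$, and the conditional mean of $X_{jj}$ stays fixed afterwards. Adding the bad branches with $|s|\leq L$, we obtain
\begin{equation}
\mathbb E[X_{jj};\text{bad}]\leq k!\,L^{2j}\big(2\epsilon+CL^{-2k}\big).
\end{equation}
For $j<k$ the left side therefore tends to zero, as we see by letting $\epsilon\to0$ and then $L\to\infty$. So does $\mathbb E[X_{kj};\text{bad}]$, by $|X_{kj}|^2\leq X_{kk}X_{jj}$ and the Cauchy--Schwarz inequality.

On good branches we may replace $|\chi\rangle$ by $|\phi\rangle$ with an error $O(\epsilon)$, since $\mathbb E[|s|^{2k};\text{good}]$ is bounded. Put $\zeta=1/s$ and define
\[
J[f]=\frac{\langle\phi|\hat a^{\dagger k}\hat a^k|\phi\rangle}{\langle\psi|\hat a^{\dagger k}\hat a^k|\psi\rangle}\,
\mathbb E\big[|s|^{2k}f(\zeta);\text{good}\big].
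\]
Conservation of $\mathbb EX_{kk}$ gives $J[1]\leq1+o(1)$. Conservation of $\mathbb EX_{k,k-1}$, $\mathbb EX_{k-1,k-1}$ and $\mathbb EX_{k,k-2}$ gives, with Eq.~(\ref{values}),
\begin{equation}
J[\zeta]\to\frac u{u+1},\qquad
J[|\zeta|^2]\to\frac{u^2+\lambda}{(u+1)^2+\lambda},\qquad
J[\zeta^2]\to\frac{u(u-1)+w}{u(u+1)+w},
\label{limits}
\end{equation}
the last for $k\geq2$. With the two states interchanged, the same argument gives $J[\zeta]\to(u+1)/u>1$. This is impossible because $|\zeta|\leq1$, which proves (ii).

For (iii) we use $J[\mathrm{Re}\,\zeta]^2\leq J[1]\,J[(\mathrm{Re}\,\zeta)^2]$ and $2(\mathrm{Re}\,\zeta)^2=|\zeta|^2+\mathrm{Re}\,(\zeta^2)$. Inserting the limits (\ref{limits}) and multiplying by $(u+1)^2$, we find the necessary condition
\begin{equation}
\frac{\lambda(2u+1)}{(u+1)^2+\lambda}+\frac{w(2u+1)-u(u+1)}{u(u+1)+w}\geq0.
\end{equation}
The first denominator is the larger, so this requires $(\lambda+w)(2u+1)\geq u(u+1)$. However, $\lambda\leq(4k-5)/36$ is equivalent to $\lambda+w\leq u/2+1/8$. In that range
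\[
(\lambda+w)(2u+1)\leq u^2+\tfrac34u+\tfrac18<u(u+1),
\]
since $u>1/2$ for $k\geq2$. This proves (iii).

The range in (iii) contains the example $k=20$, $|\alpha|^2=0.57$, built from the parameters used in Ref.~\cite{Source}. Some measures thus rank CA strictly above AC there, in spite of Eq.~(\ref{Qorder}).

\section{PHYSICAL IMPLEMENTATIONS OF THE CONVERSIONS}\label{sec4}

For the thermal state we use the adaptive absorption scheme of Calsamiglia et al.~\cite{Calsamiglia}. The field passes up to $N$ beam splitters of intensity transmissivity $\eta$. Each is watched by an on--off detector, and the field is released at the first click. For an input $|n\rangle$ with $n\geq1$, exactly one photon is removed with probability
\[
n(1-\eta)\eta^{n-1}\frac{1-\eta^{nN}}{1-\eta^n}\geq\eta^{n-1}(1-\eta^N)\geq1-(n-1)(1-\eta)-\eta^N.
\]
Since $\rho^k_{AC}$ has no vacuum component, averaging over $n$ gives
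\begin{equation}
\tfrac12\big\|\Lambda(\rho^k_{AC})-\rho^k_{CA}\big\|_1\leq(1-\eta)\langle\hat n\rangle^k_{CA}+\eta^N.
\label{error}
\end{equation}
With $1-\eta=(\ln N)/N$, the error is at most $(1+\langle\hat n\rangle^k_{CA}\ln N)/N$, which tends to zero. The settings depend on neither $k$ nor $\overline n$.

The continuous version of this scheme is the channel
\begin{equation}
\rho\to\langle0|\rho|0\rangle\,|0\rangle\langle0|+\int_0^1d\eta\;\eta^{\hat n/2}\hat a\rho\,\hat a^\dagger\eta^{\hat n/2}.
\end{equation}
It sends coherent states to mixtures of coherent states and sends $\rho^k_{AC}$ exactly to $\rho^k_{CA}$. Any quantity that is monotone under classicality-preserving channels, such as the relative entropy of nonclassicality, is therefore ordered with no continuity assumption.

The scheme also orders the entanglement that the states generate at a beam splitter \cite{Asboth}. Suppose that $\rho^k_{AC}$ is first split between two parties in any ratio. Both tap their beams with the same $\eta$, and both stop at the first click on either side. Only one collective mode is excited, so the result is the same as if the absorption had preceded the splitting. Local operations and classical communication thus convert the split AC state into the split CA state, with the error (\ref{error}).

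For the coherent state with $k=1$, a single beam splitter suffices. By Eq.~(\ref{values}), $|\psi\rangle\propto\alpha|0\rangle+|1\rangle$ and $|\phi\rangle\propto(\alpha+1/\alpha)|0\rangle+|1\rangle$. We send $|\psi\rangle$ through a beam splitter with
\begin{equation}
t^2=\frac{\lambda(1+\lambda)}{\lambda^2+3\lambda+1}
\end{equation}
and measure the reflected beam in the basis $(|0\rangle\pm i|1\rangle)/\sqrt2$. The transmitted state is proportional to $(\alpha\mp i\sqrt{1-t^2})|0\rangle+t|1\rangle$. For both outcomes, the squared modulus of the ratio of its amplitudes is $(1+\lambda)/t^2-1=(\alpha+1/\alpha)^2$. An outcome-dependent phase shift and a displacement by $\alpha$ then give $|\alpha\rangle^1_{CA}$ with certainty. This construction is close to known schemes for converting \cite{Berry} and preparing \cite{Ralph} superpositions of zero and one photon.

\section{DISCUSSION}\label{sec5}

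The advantage of AC over CA has a different status for the two inputs. For thermal light it holds for every measure, because the CA output can be made from the AC output by absorbing one photon. For coherent light the same is true of a single operation, but the two outputs are incomparable once $k\geq9|\alpha|^2+5/4$. One case remains open. For $k\geq2$ and $|\alpha|^2>(4k-5)/36$ we have excluded exact conversion from AC to CA, but we have not decided whether the error can be made arbitrarily small.

Different indicators can also behave very differently at large $k$. For $\overline n\geq1/(e-1)$, both thermal outputs eventually have negative Wigner functions, and their depths equal or tend to the maximal value $1$. Their distance from the classical states nevertheless tends to zero. That distance stays finite under repetition precisely when $k_BT<\hbar\omega$.

Some ingredients have close precedents. The depth of the photon-added-then-subtracted thermal state was studied by Yang and Li \cite{Yang}, and we claim no novelty for the case $k=1$ of Eq.~(\ref{depthk}). Zeros of the smoothed $P$ function at the origin were used as a test of depth in Ref.~\cite{Shahandeh}. Equation~(\ref{laplace}) adds positivity over the whole phase space, for every operator sequence. Finally, the proof of (i) follows the idea of examining the last nontrivial round of a protocol, which is familiar from finite-round transformations of entangled states \cite{Spee}.

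\begin{thebibliography}{99}

\bibitem{Kim} M.~S. Kim, ``Recent developments in photon-level operations on travelling light fields,'' J. Phys. B \textbf{41}, 133001 (2008).

\bibitem{Parigi} V. Parigi, A. Zavatta, M.~S. Kim, and M. Bellini, ``Probing quantum commutation rules by addition and subtraction of single photons to/from a light field,'' Science \textbf{317}, 1890 (2007).

\bibitem{Source} S.-Y. Lee, J. Park, S.-W. Ji, C.~H.~R. Ooi, and H.-W. Lee, ``Nonclassicality generated by photon annihilation-then-creation and creation-then-annihilation operations,'' arXiv:0906.3454 (2009).

\bibitem{Yang} Y. Yang and F.-L. Li, ``Nonclassicality of photon-subtracted and photon-added-then-subtracted Gaussian states,'' J. Opt. Soc. Am. B \textbf{26}, 830 (2009).

\bibitem{Chatterjee} A. Chatterjee, ``Nonclassicality of photon-added-then-subtracted and photon-subtracted-then-added states,'' arXiv:2304.05324.

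\bibitem{Yuan} H.-C. Yuan, X.-X. Xu, J. Xiao, C. Xiong, and X.-F. Zhu, ``Higher-order nonclassical effects generated by multiple-photon annihilation-then-creation and creation-then-annihilation coherent states,'' Chin. Phys. B \textbf{25}, 054202 (2016).

\bibitem{Yadin} B. Yadin, F.~C. Binder, J. Thompson, V. Narasimhachar, M. Gu, and M.~S. Kim, ``Operational resource theory of continuous-variable nonclassicality,'' Phys. Rev. X \textbf{8}, 041038 (2018).

\bibitem{Barnett} S.~M. Barnett, G. Ferenczi, C.~R. Gilson, and F.~C. Speirits, ``Statistics of photon-subtracted and photon-added states,'' Phys. Rev. A \textbf{98}, 013809 (2018).

\bibitem{Lee91} C.~T. Lee, ``Measure of the nonclassicality of nonclassical states,'' Phys. Rev. A \textbf{44}, R2775 (1991).

\bibitem{Hillery} M. Hillery, ``Nonclassical distance in quantum optics,'' Phys. Rev. A \textbf{35}, 725 (1987).

\bibitem{Rivlin} T.~J. Rivlin, \emph{Chebyshev Polynomials}, 2nd ed. (Wiley, 1990), Chap.~2.

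\bibitem{Petersen} T.~K. Petersen, \emph{Eulerian Numbers} (Birkh\"auser, 2015).

\bibitem{Lee95} C.~T. Lee, ``Theorem on nonclassical states,'' Phys. Rev. A \textbf{52}, 3374 (1995).

\bibitem{Harper} L.~H. Harper, ``Stirling behavior is asymptotically normal,'' Ann. Math. Statist. \textbf{38}, 410 (1967).

\bibitem{Calsamiglia} J. Calsamiglia, S.~M. Barnett, N. L\"utkenhaus, and K.-A. Suominen, ``Removal of a single photon by adaptive absorption,'' Phys. Rev. A \textbf{64}, 043814 (2001).

\bibitem{Asboth} J.~K. Asb\'oth, J. Calsamiglia, and H. Ritsch, ``Computable measure of nonclassicality for light,'' Phys. Rev. Lett. \textbf{94}, 173602 (2005).

\bibitem{Berry} D.~W. Berry, A.~I. Lvovsky, and B.~C. Sanders, ``Interconvertibility of single-rail optical qubits,'' Opt. Lett. \textbf{31}, 107 (2006).

\bibitem{Ralph} T.~C. Ralph, A.~P. Lund, and H.~M. Wiseman, ``Adaptive phase measurements in linear optical quantum computation,'' J. Opt. B \textbf{7}, S245 (2005).

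\bibitem{Shahandeh} F. Sh\"ahandeh and M.~R. Bazrafkan, ``A new theorem on the nonclassicality of states,'' arXiv:1204.3782.

\bibitem{Spee} C. Spee, J.~I. de Vicente, D. Sauerwein, and B. Kraus, ``Entangled pure state transformations via local operations assisted by finitely many rounds of classical communication,'' Phys. Rev. Lett. \textbf{118}, 040503 (2017).

\end{thebibliography}
\end{document}
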